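\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mu}{\boldsymbol \mu}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gX}{{\mathfrak X}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\wtF}{\widetilde{F}}
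\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lr}[1]{\langle{#1}\rangle}
\newcommand{\fdeg}[2]{[{#1}\!:\!{#2}]}

\begin{document}
\title{Favorable threefolds of prime conductor via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{/\Q}$ be a favorable abelian threefold of prime conductor $N$.  Brumer and Kramer found a ray class condition on its 2-division field under which every semistable abelian variety $B$ of conductor $N^d$, with $B[2]$ filtered by $d$ copies of $A[2]$, is isogenous to $A^d$.  We give a short proof of their theorem.  One congruence for Kummer generators replaces the calculations with Honda systems, and three quadratic characters read off a $7 \times 7$ cocycle replace the machine-assisted group theory.
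\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{Intro}

Building on Fontaine's ramification bound \cite{Fo}, Schoof \cite{Sc} showed how to recognize a semistable abelian variety over $\Q$, up to isogeny, from the simple group schemes in its torsion and their extensions.  A complete list of the simple objects is within reach only when the bad primes are small.  Brumer and Kramer therefore fix one simple object and control its self-extensions by class field theory.  They treat abelian surfaces in \cite{BK1} and the following threefolds in \cite{BK2}.

\begin{Def}
Let $A_{/\Q}$ be an abelian threefold of prime conductor $N$ and put $F = \Q(A[2])$.  Call $A$ {\em favorable} if some field $F_0$ of degree 7 and discriminant $\pm 2^6 N$, totally ramified at 2, has Galois closure $F$.
\end{Def}

In that case $\Gal(F/\Q) = \cS_7$, the stabilizer of $\{1,2\}$ fixes a field $K$ of degree 21, and $K$ has just one prime $\gp$ over 2 (Proposition \ref{Fprop}).  Write $\Omega_K$ for the compositum of the quadratic extensions of $K$ of conductor dividing $\gp^6 \infty$, where $\infty$ is the product of the real places.  Let $\gf$ be the conductor exponent of $\Omega_K/K$ at $\gp$.

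\begin{Def} \label{amiable}
The field $F$ is {\em amiable} in each of the following cases:
\begin{enumerate}[{\rm i)}]
\item $\Omega_K = K$;
\item $\fdeg{\Omega_K}{K} = 2$ and $\gf = 6$;
\item $\fdeg{\Omega_K}{K} = 2$, $\gf = 4$ and the Galois closure of $\Omega_K/\Q$ has degree $2^6 \cdot 7!$.
\end{enumerate}
\end{Def}

In \cite{BK2}, case (iii) prescribes a particular Galois group $G_6$ of order $2^6 \cdot 7!$.  Only the order will matter here.

\begin{theo}[Brumer--Kramer \cite{BK2}] \label{MainThm}
Suppose that $A$ is a favorable threefold of prime conductor $N$ and that $\Q(A[2])$ is amiable.  Let $B_{/\Q}$ be a semistable abelian variety of conductor $N^d$ whose Galois module $B[2]$ is filtered by $d$ copies of $A[2]$.  Then $B$ is isogenous to $A^d$.  In particular, the threefolds $B$ of conductor $N$ with $B[2] \simeq A[2]$ all lie in the isogeny class of $A$.
\end{theo}

The only earlier proof known to us is the original one.  Its local part classifies four families of extensions of Honda systems, solves the Witt covector congruences for each and evaluates the conductors of the resulting Artin--Schreier-like equations.  Its global part determines the possible Galois groups of a self-extension of $A[2]$.  That part relies on Magma, including a search through the 9491 transitive groups of degree 42.

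The proof below classifies neither group schemes nor Galois groups, and it needs no computer.  Its main point is Theorem \ref{Kummer}: for an extension of biconnected group schemes over $\Z_2$ that is killed by 2, the field of points has Kummer generators very close to 1.  The reason is that $d(f^2) = 2f\,df$ vanishes on such a group scheme.

No result of \cite{BK1,BK2} is assumed, but we keep their plan of reducing to self-extensions of exponent 2 with minimal conductor at $N$ and comparing these with quadratic extensions of $K$.  The numerical conductor bounds of \S\ref{Local} were found in \cite[\S\S4, 6]{BK2}, and the length count in Lemma \ref{Subquot} follows \cite[\S3]{BK1}.  The use of differentials and complete intersections to bound ramification goes back to Fontaine \cite{Fo}; see Abrashkin \cite{Ab} for a general study of the Galois modules of group schemes of exponent $p$ over the Witt vectors.  The treatment of torsors by Cartier duality is classical \cite{Wa1}, and Lemma \ref{Depth} is the usual argument on tame characters \cite[\S1]{Se2}.  Finally, in place of Schoof's theorem on $p$-divisible groups \cite[Theorem 8.3]{Sc}, we reduce the image of the group algebra modulo 2.  This device comes from \cite{Fa} and underlies the Faltings--Serre method, for which see \cite[\S2]{BPP}.

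\section{Overview} \label{Overview}

The absolute Galois group of a field $L$ is $G_L$.  A {\em group scheme} is finite, flat and commutative over $\Z_2$ unless another base is named.  If $\cV$ is a group scheme, then $V = \cV(\ov{\Q}_2)$ is its Galois module and $\cV^*$ is its Cartier dual.  A Galois module is {\em flat at $2$} if its restriction to $G_{\Q_2}$ arises in this way.

We construct the Kummer generators in \S\ref{KummerSection} and turn them into conductor bounds in \S\ref{Local}.  In \S\ref{Fields}, those bounds and amiability force certain self-extensions to split.  Theorem \ref{MainThm} is deduced in \S\ref{3Folds}.  Besides Shapiro's lemma and local class field theory \cite{Se1}, we use the following standard results.

\begin{enumerate}[{\bf S1.}]
\item Each Galois submodule of $V$ comes from a closed flat subgroup scheme of $\cV$, and the quotient by it is again a group scheme \cite[\S2]{Ra}.  \vspace{2 pt}

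\item The algebra of a connected finite group scheme over $\F_2$ has the form
$$
\F_2[X_1,\dots,X_n]/(X_1^{q_1},\dots,X_n^{q_n}),
$$
where each $q_i > 1$ is a power of 2 \cite[\S14.4]{Wa2}.  \vspace{2 pt}

\item If an abelian variety $C_{/\Q}$ is semistable at the odd prime $N$, an inertia group over $N$ acts on the Tate module $T_2(C)$ through its maximal pro-2 quotient $\Z_2$.  For a topological generator $\tau$, we have $(\tau-1)^2 = 0$, and the rank of $\tau - 1$ is the conductor exponent of $C$ at $N$.  Conductor exponent 1 implies semistability \cite{Gr}.  \vspace{2 pt}

\item Abelian varieties over $\Q$ are isogenous if their Galois modules $T_2 \otimes \Q_2$ are isomorphic \cite[\S5]{Fa}.
\end{enumerate}

\subsection*{Forms and cocycles}

Let $\cS_7$ permute the basis $e_1,\dots,e_7$ of $\F_2^7$.  Then $\F_2^7 = E \oplus \lr{e_1 + \dots + e_7}$, where $E$ consists of the vectors with coordinate sum 0.  The dot product is non-degenerate on $E$ and identifies $E$ with its dual.

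Let $\gh$ be the module of bilinear forms on $E$.  Extending forms by zero on the complementary line makes $\gh$ an $\cS_7$-direct summand of $M_7(\F_2)$.  It consists of the matrices whose rows and columns all have sum 0, with
$$
b(x,y) = \textstyle{\sum_{i,j}} \, b_{ij} x_i y_j \quad \text{and} \quad (gb)_{ij} = b_{g^{-1}i,\,g^{-1}j}.
$$
A symmetric $b$ in $\gh$ has trace 0, since its trace equals the sum of all its entries.  It is alternating exactly when its diagonal vanishes.  Call $b$ {\em special} if $b_{ij} = b_{ii} + b_{jj}$ for all $i \ne j$.  Since $\sum x_i = \sum y_j = 0$ for $x,y$ in $E$, a special form satisfies
\begin{equation} \label{special}
b(x,y) = \textstyle{\sum_i} \, b_{ii} \, x_i y_i, \quad \text{with } (b_{11},\dots,b_{77}) \in E.
\end{equation}

Suppose that a group $G$ acts on $E$ through a homomorphism to $\cS_7$ and that $0 \to E \to V \to E \to 0$ is an exact sequence of $\F_2[G]$-modules.  A linear section $s\!: E \to V$ gives a cocycle $\psi\!: G \to \gh$, namely
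\begin{equation} \label{psi}
\psi(g)(x,y) = (g s g^{-1} x - s x) \cdot y.
\end{equation}
The sequence splits if and only if $\psi$ is a coboundary.  We write $\psi_{ij}$ for the entries of $\psi$ and $\psi^{\rm tr}$ for its transpose, which is also a cocycle.  The cocycle rule gives
\begin{equation} \label{conj}
\psi(ghg^{-1}) = g \, \psi(h) + (1 - ghg^{-1}) \, \psi(g).
\end{equation}
In particular, $\psi$ restricts to a $G$-equivariant homomorphism on $\ker(G \to \cS_7)$.

\section{Some Kummer generators} \label{KummerSection}

Write $\Omega^1_S$ for the module of differentials of an algebra $S$ over $\Z_2$.  If $\Spec S$ is a group scheme with augmentation ideal $I$, then $\Omega^1_S \simeq S \otimes I/I^2$, and multiplication by 2 on the group induces multiplication by 2 on $I/I^2$; see \cite{Ta}.  Thus $2\,\Omega^1_S = 0$ whenever the group is killed by 2.

\begin{lem} \label{Square}
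Let $\Spec S \to \Spec R$ be a faithfully flat homomorphism of connected group schemes killed by $2$.  If $u$ in $R$ is a square in $S$, then $u$ is a square in $R/2R$.
\end{lem}

\begin{proof}
We first check that $\Omega^1_R \to \Omega^1_S$ is injective.  Both rings are local.  If $\gm$ is the maximal ideal of $R$, then $S/\gm S$ is the algebra of the closed fiber of the kernel, so it has a presentation as in {\bf S2}.  Lift the $X_j$ to $S$.  Since $S$ is finite and flat over $R$, Nakayama's lemma gives $S = P/(h_1,\dots,h_n)$, where $P$ is the localization of $R[X_1,\dots,X_n]$ at $(\gm,X_1,\dots,X_n)$ and $h_i$ lifts $X_i^{q_i}$.  Hence
$$
\Omega^1_S = \Big( (S \otimes_R \Omega^1_R) \oplus \bigoplus_j S \, dX_j \Big) \Big/ \sum_i S \, dh_i.
$$
The square matrix $(\partial h_i/\partial X_j)$ presents a quotient of $\Omega^1_S$, which is killed by 2.  That matrix is therefore invertible over $S[\frac{1}{2}]$.  As $S$ is torsion-free, a relation $\sum s_i \, dh_i$ lies in $S \otimes_R \Omega^1_R$ only if all $s_i = 0$.  Thus $S \otimes_R \Omega^1_R$ injects into $\Omega^1_S$, and so does $\Omega^1_R$ by faithful flatness.

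Now let $u = f^2$ with $f$ in $S$.  Then $du = 2f\,df = 0$ in $\Omega^1_S$, so $du = 0$ in $\Omega^1_R$ and in $\Omega^1_{R/2R}$.  Present $R/2R$ as in {\bf S2}, with variables $Y_j$.  The exponents in the relations are even, so $\Omega^1_{R/2R}$ is free on the $dY_j$.  Hence all partial derivatives of $u \bmod 2$ vanish.  Its monomials then have only even exponents, and it is a square.
\end{proof}

Let $L$ be a finite extension of $\Q_2$.  An $L$-rational point $x$ of a group scheme is integral.  We denote by $\ga_x$ the ideal of $\cO_L$ generated by the values at $x$ of the functions in the augmentation ideal.

\begin{theo} \label{Kummer}
Let $0 \to \cV_1 \to \cV \to \cV_2 \to 0$ be an exact sequence of group schemes killed by $2$, with $\cV$ and $\cV_1^*$ connected.  Assume that $G_L$ acts trivially on $V_1$ and $V_2$.  For $x$ in $V_2$, with lift $\tilde{x}$ in $V$, and for $y$ in $V_1^*$, define a quadratic character of $G_L$ by means of the Cartier pairing:
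$$
\chi_{x,y}(g) = \lr{g\tilde{x} - \tilde{x}, \, y}.
$$
Then $\chi_{x,y}(g) = g(\sqrt{\kappa})/\sqrt{\kappa}$ for some $\kappa$ in $1 + 2 \, \ga_x \ga_y$.
\end{theo}

\begin{proof}
Put $\Spec S = \cV \times \cV_1^*$ and $\Spec R = \cV_2 \times \cV_1^*$.  The first is a $\cV_1$-torsor over the second, and the Cartier pairing is a character of $\cV_1$ over $R$.  By descent, the functions $f$ in $S$ which satisfy
\begin{equation} \label{eigen}
f(v + a, y) = \lr{a,y} \, f(v,y)
\end{equation}
identically on $\cV \times \cV_1 \times \cV_1^*$ form an invertible $R$-module that generates $S$ as an $S$-module.  Since $R$ is local, this module has a generator $f$, which is a unit in $S$.

The pairing takes values in $\Mu_2$, so $u = f^2$ is $\cV_1$-invariant and lies in $R^\times$.  By Lemma \ref{Square}, $u \equiv r^2 \pmod{2R}$ for some $r$ in $R^\times$.  Replacing $f$ by $f/r$, we may assume that $u$ is in $1 + 2R$.  For points $x,y$ as in the statement, $f(\tilde{x},y)$ is a square root of $u(x,y)$, and \eqref{eigen} shows that
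$$
g(f(\tilde{x},y)) = f(g\tilde{x},y) = \chi_{x,y}(g) \, f(\tilde{x},y) \quad \text{for } g \in G_L.
$$
Thus $u(x,y)$ is a Kummer generator for $\chi_{x,y}$.  Since $\chi_{x,y}$ is trivial when $x = 0$ or $y = 0$, another one is
$$
\kappa(x,y) = \frac{u(x,y) \, u(0,0)}{u(x,0) \, u(0,y)}.
$$
As a function on $\cV_2 \times \cV_1^*$, this has the form $1 + 2t$ with $t$ in $R$, and it equals 1 on $\cV_2 \times 0$ and on $0 \times \cV_1^*$.  The algebras of these two subschemes are torsion-free, so $t$ vanishes on both.  If $I$ and $I'$ are the augmentation ideals of $\cV_2$ and $\cV_1^*$, then $R = \Z_2 \oplus I \oplus I' \oplus (I \otimes I')$ and so $t$ is in $I \otimes I'$.  Hence $t(x,y)$ is in $\ga_x \ga_y$.
\end{proof}

\section{The local conductors} \label{Local}

Let $\wtF = \Q_2(\zeta,\pi)$, where $\zeta$ has order 7 and $\pi^7 = 2$.  Write $\cO$ for its ring of integers and put $U^{(n)} = 1 + \pi^n \cO$.  The image of $\zeta$ in the residue field $\F_8$ is also called $\zeta$.  Permutation of the roots $\zeta^i \pi$, for $1 \le i \le 7$, identifies $\Gal(\wtF/\Q_2)$ with the subgroup of $\cS_7$ consisting of the 21 maps $i \mapsto 2^k i + c \pmod 7$.  In this way $G_{\Q_2}$ acts on $E$.  Inertia in $\wtF/\Q_2$ is generated by $\sigma\!: i \mapsto i+1$, which acts on $\pi^n\cO/\pi^{n+1}\cO$ as multiplication by $\zeta^n$.

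The vectors $w_a = \sum_i \zeta^{-ai} e_i$, for $a \ne 0$ in $\Z/7\Z$, form a basis of $E \otimes \F_8$ and satisfy $\sigma w_a = \zeta^a w_a$.  Hence $E = E_1 \oplus E_2$, where
$$
E_1 \otimes \F_8 = \lr{w_1,w_2,w_4} \quad \text{and} \quad E_2 \otimes \F_8 = \lr{w_3,w_5,w_6}.
$$

\begin{lem} \label{Depth}
Any group scheme $\cE$ with Galois module $E$ is connected.  Its points satisfy $\ga_x \subseteq \pi\cO$ for $x$ in $E$ and $\ga_x \subseteq \pi^3\cO$ for $x$ in $E_2$.
\end{lem}

\begin{proof}
Since 1 is not an eigenvalue of $\sigma$, the \'etale quotient of $\cE$ is trivial.  So $\cE$ is connected and every $\ga_x$ lies in $\pi\cO$.  Let $n \ge 1$ be maximal such that $\ga_x \subseteq \pi^n\cO$ for all $x$ in $E_2$.  For $h$ in the augmentation ideal $I$, we have $h(x+x') \equiv h(x) + h(x') \pmod{\ga_x\ga_{x'}}$.  Evaluation therefore gives a non-zero $\sigma$-equivariant homomorphism
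$$
E_2 \to \Hom_{\Z_2}(I, \, \pi^n\cO/\pi^{n+1}\cO).
$$
Thus $\zeta^n$ is a root of the characteristic polynomial of $\sigma$ on $E_2$, and $n \equiv 3$, 5 or $6 \pmod 7$.
\end{proof}

For the rest of this section, $V$ is an extension of $E$ by $E$ as $\F_2[G_{\Q_2}]$-modules, flat at 2, with cocycle $\psi$ as in \eqref{psi}.  By local reciprocity, we regard the restriction of $\psi$ to $G_{\wtF}$ as a $\sigma$-equivariant homomorphism $\wtF^\times \to \gh$.

\begin{prop} \label{Cond}
The following bounds hold.
\begin{enumerate}[{\rm i)}]
\item $\psi(U^{(6)}) = 0$.
\item The forms in $\psi(U^{(4)})$ vanish on $E \times E_2$ and on $E_2 \times E$.
\item The forms in $\psi(U^{(2)})$ vanish on $E_2 \times E_2$.
\end{enumerate}
\end{prop}

\begin{proof}
By {\bf S1}, the extension comes from an exact sequence $0 \to \cV_1 \to \cV \to \cV_2 \to 0$.  These group schemes are killed by 2 because their generic fibers are.  Each of $\cV_1$, $\cV_2$ and $\cV_1^*$ has Galois module $E$, the last via the dot product.  By Lemma \ref{Depth} they are connected, and then so is $\cV$.  Given $x,y$ in $E$, Theorem \ref{Kummer} expresses $\psi$ as a Hilbert symbol:
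$$
(-1)^{\psi(c)(x,y)} = (c,\kappa) \ \text{ for all } c \in \wtF^\times, \quad \text{where } \kappa \in 1 + \pi^7 \ga_x\ga_y.
$$
By Lemma \ref{Depth}, $\kappa$ is always in $U^{(9)}$.  It is in $U^{(11)}$ if one of $x,y$ is in $E_2$, and in $U^{(13)}$ if both are.

It remains to recall that $(c,\kappa) = 1$ for $c$ in $U^{(i)}$ and $\kappa$ in $U^{(15-i)}$.  Indeed, $c + \kappa - c\kappa = 1 - (1-c)(1-\kappa)$ lies in $1 + 4\pi\cO$, so it is a square $z^2$.  Then $(z,1,1,1)$ is a zero of the norm form $X_0^2 - cX_1^2 - \kappa X_2^2 + c\kappa X_3^2$ of the corresponding quaternion algebra.
\end{proof}

\begin{cor} \label{Sharp}
Let $\varphi$ be either $\psi$ or $\psi + \psi^{\rm tr}$.
\begin{enumerate}[{\rm i)}]
\item If all forms in $\varphi(\wtF^\times)$ are alternating, then $\varphi(U^{(5)}) = 0$.
\item If all forms in $\psi(\wtF^\times)$ are special, then $\psi(U^{(2)}) = 0$.
\end{enumerate}
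\end{cor}

\begin{proof}
i) The conclusions of Proposition \ref{Cond} are preserved by transposition and addition.  Hence $\varphi$ induces a $\sigma$-equivariant map from $U^{(5)}/U^{(6)}$ to the alternating forms on $E/E_2 \simeq E_1$.  As an $\F_2$-linear operator, $\sigma$ has the eigenvalues $\zeta^5,\zeta^3,\zeta^6$ on the source.  On the target, its eigenvalues are the inverses of $\zeta^{1+2},\zeta^{1+4},\zeta^{2+4}$, namely $\zeta^4,\zeta^2,\zeta$.  So the map is zero.

ii) The coordinatewise product of $w_a$ and $w_{a'}$ is $w_{a+a'}$, and the sums $a + a'$ with $a,a'$ in $\{3,5,6\}$ give exactly the six non-zero residues modulo 7.  Therefore the coordinatewise products of two elements of $E_2$ span $E$.  If $b$ is in $\psi(U^{(2)})$, then \eqref{special} and Proposition \ref{Cond}(iii) show that its diagonal is a vector in $E$ orthogonal to all of $E$.  Thus $b = 0$.
\end{proof}

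\begin{Rem}
The exponents 6, 4 and 2 in Proposition \ref{Cond} agree with the bounds obtained for $p = 2$ from the four families of Honda systems in \cite[\S4.2]{BK2}.
\end{Rem}

\section{Favorable fields and their characters} \label{Fields}

From now on, $A$ is a favorable threefold and $F_0$, $F$, $N$ are as in \S\ref{Intro}.  Fix an embedding $\ov{\Q} \subset \ov{\Q}_2$.

\begin{prop} \label{Fprop}
With a suitable numbering of the embeddings of $F_0$, we have:
\begin{enumerate}[{\rm i)}]
\item The completion of $F$ in $\ov{\Q}_2$ is $\wtF$, and $G_{\Q_2}$ permutes the embeddings as in {\rm \S\ref{Local}}.
\item $N$ is odd, inertia over $N$ in $F/\Q$ is generated by a transposition, and $\Gal(F/\Q) = \cS_7$.
\item The field $K$ fixed by the stabilizer of $\{1,2\}$ has a unique prime $\gp$ over $2$, and $K_\gp = \wtF$.
\end{enumerate}
\end{prop}

\begin{proof}
i) The field $F_0 \otimes \Q_2$ is totally and tamely ramified of degree 7, and all units of $\Z_2$ are seventh powers.  So it is isomorphic to $\Q_2(\pi)$, and its embeddings correspond to the roots $\zeta^i\pi$.

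ii) By tameness, $2^6$ exactly divides the discriminant of $F_0$.  Hence $N$ is odd and divides the discriminant just once.  It follows that only one prime of $F_0$ over $N$ ramifies, with index 2 and residue degree 1.  Thus inertia has one orbit of size 2 and five fixed points.  A transitive group of prime degree that contains a transposition is the symmetric group.

iii) An element of $\Gal(\wtF/\Q_2)$ that preserves $\{1,2\}$ has odd order, so it fixes both points.  Being an affine map of $\Z/7\Z$, it is the identity.  Hence $K$ has the completion $\wtF$, whose degree is $21 = \fdeg{K}{\Q}$.
\end{proof}

\begin{Not}
Fix an inertia group $\cI \subset G_\Q$ over $N$ whose image in $\cS_7$ is $\lr{(12)}$.  Let $\gX = \Hom(\Gal(\Omega_K/K),\F_2)$.  This is the group of characters $G_K \to \F_2$ that are unramified at all odd primes and vanish on $U^{(6)} \subset K_\gp^\times$.
\end{Not}

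\begin{lem} \label{Graphs}
No $\cS_7$-submodule of $\gh$ consisting of alternating forms has order $2^6$.
\end{lem}

\begin{proof}
The alternating matrices in $\gh$ are the adjacency matrices of the graphs on $\{1,\dots,7\}$ in which every degree is even.  Only two graphs are fixed by $\cS_7$, so a submodule of order greater than 2 contains some $b$ that is moved by a transposition, say $(12)$.  Then $b' = b + (12)b$ is the complete bipartite graph between $\{1,2\}$ and a non-empty subset $Z$ of $\{3,\dots,7\}$.  The size of $Z$ is even, so we can choose $k$ in $Z$ and $l \ge 3$ outside $Z$.  Now $b' + (kl)b'$ is a 4-cycle.  The submodule therefore contains all $3\binom{7}{4} = 105$ of the 4-cycles.
\end{proof}

\begin{prop} \label{Split}
Assume that $F$ is amiable.  An extension $V$ of $E$ by $E$ as $\F_2[G_\Q]$-modules splits if it has the following properties.
\begin{enumerate}[{\bf V1.}]
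\item $V$ is unramified outside $\{2,N,\infty\}$.
\item $V$ is flat at $2$.
\item The extension splits over $\cI$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\psi$ by a section that commutes with $\cI$, so that $\psi(\cI) = 0$.  Let $t = ghg^{-1}$, with $g$ in $G_\Q$ and $h$ in $\cI$, be any element of an inertia group over $N$.  By \eqref{conj}, $\psi(t) = (1-t)\psi(g)$.  Hence
\begin{equation} \label{atN}
\lambda(\psi(t)) = 0 \quad \text{for every linear form $\lambda$ on $\gh$ fixed by $t$.}
\end{equation}
If a sum of entries of $\psi$ is a character on $G_K$, unramified over $N$, then it belongs to $\gX$ by {\bf V1} and Proposition \ref{Cond}(i).  The linear forms $b_{12} + b_{21}$ and $b_{11} + b_{22}$ are fixed by $G_K$, so we have two elements of $\gX$:
$$
\alpha = (\psi_{12} + \psi_{21})_{\vert G_K} \quad \text{and} \quad \delta = (\psi_{11} + \psi_{22})_{\vert G_K}.
$$
Note also that $\psi(G_F)$ is an $\cS_7$-submodule of $\gh$.  A relation among the entries of $\psi$ that holds on $G_F$ therefore remains valid when the indices are permuted.

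\vspace{4 pt}

\noindent {\bf Step 1.} {\em Let $\varphi$ be $\psi$ or $\psi + \psi^{\rm tr}$.  If $\varphi(G_F)$ consists of alternating forms and $\chi = (\varphi_{12})_{\vert G_K}$ is in $\gX$, then $\chi = 0$.  In particular, $\alpha = 0$.}

Suppose that $\chi \ne 0$.  Then $\chi$ cuts out $\Omega_K$, and $\gf \le 5$ by Corollary \ref{Sharp}(i).  So we are in case (iii) of Definition \ref{amiable}.  The Galois closure of $\Omega_K/\Q$ contains $F$, the Galois closure of $K$.  Over $F$, it is cut out by the conjugates of $\chi$, namely the $\varphi_{ij}$ with $i \ne j$.  Its degree over $F$ is therefore the order of $\varphi(G_F)$.  By Lemma \ref{Graphs} that order is not $2^6$, a contradiction.

\vspace{4 pt}

\noindent {\bf Step 2.} {\em The function $\beta = (\psi_{12})_{\vert G_K}$ is in $\gX$.}

Since $\alpha = 0$, we have $\psi_{12} = \psi_{21}$ on $G_K$, and the cocycle rule shows that $\beta$ is a character.  Suppose that $t = ghg^{-1}$ is in $G_K$, with $h$ in $\cI$.  If $t$ fixes 1 and 2, then $\beta(t) = 0$ by \eqref{atN}.  Otherwise both $t$ and $h$ map to $(12)$, so $g$ preserves $\{1,2\}$ and lies in $G_K$.  Then $\beta(t) = \beta(h) = 0$.  Thus $\beta$ is unramified over $N$.

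\vspace{4 pt}

\noindent {\bf Step 3.} {\em We have $\beta = 0$.}

If not, then $\gX = \{0,\beta\}$, so $\delta = 0$ or $\delta = \beta$.  The forms in $\psi(G_F)$ are symmetric because $\alpha = 0$, and so they have trace 0.  If $\delta = 0$, the seven diagonal entries of each are equal and must vanish.  The forms are then alternating, and Step 1 gives $\beta = 0$.  If $\delta = \beta$, the forms in $\psi(G_F)$ are special.  Then $\gf \le 2$ by Corollary \ref{Sharp}(ii), which amiability excludes.

\vspace{4 pt}

\noindent {\bf Step 4.} {\em The cocycle $\psi$ is a coboundary.}

As $\gh$ is a direct summand of $M_7(\F_2)$, we may work in $M_7(\F_2)$.  This is the permutation module on the ordered pairs $(i,j)$, which form two orbits.  By Shapiro's lemma, it suffices that the character $\psi_{12}$ vanish on the stabilizer of $(1,2)$ and that the character $\psi_{11}$ vanish on the stabilizer of $(1,1)$.  Step 3 gives the first condition.  It follows that the off-diagonal entries of $\psi$ vanish on $G_F$, and then so do the diagonal entries, because each row has sum 0.  Thus the character $\psi_{11}$ factors through $\cS_6$.  Every transposition in $\cS_6$ is the image of an inertia element over $N$, so this character is zero by \eqref{atN}.
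\end{proof}

\section{The isogeny class of a favorable threefold} \label{3Folds}

Choose $\tau$ in $\cI$ whose image generates the maximal pro-2 quotient of $\cI$.  Then $\tau$ maps to $(12)$ in $\cS_7$.

\begin{lem} \label{Heart}
The $\cS_7$-module $E$ is absolutely simple and $A[2] \simeq E$.
\end{lem}

\begin{proof}
A non-zero $x$ in $E$ has $x_i \ne x_j$ for some $i,j$.  Then $(ij)x - x = e_i + e_j$, whose conjugates span $E$.  So $E$ is simple.  Its endomorphisms preserve the line $((12)-1)E$, so they are scalars.

The action of $\cS_7$ on $A[2]$ is faithful.  By {\bf S3}, the image of $(ij) - 1$ on $A[2]$ is therefore a line $\lr{v_{ij}}$.  Suppose that $v_{ij} = v_{ik}$ for some distinct $i,j,k$.  By conjugation, all these lines would coincide, and $\cS_7$ would act through a 2-group, which is impossible.  Hence $v_{ik} - v_{ij} = ((jk)-1)v_{ij}$ is non-zero and equals $v_{jk}$.  It follows that $e_i + e_j \mapsto v_{ij}$ defines a non-zero $\cS_7$-map $E \to A[2]$.  This is an isomorphism, since $E$ is simple and the dimensions agree.
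\end{proof}

Let $B$ be as in Theorem \ref{MainThm}.  Put $C = A \times B$ and $T = T_2(C)$.  Then $C$ is semistable of conductor $N^{d+1}$ and $T$ has rank $6(d+1)$.  Let $\Lambda$ be the image of $\Z_2[G_\Q]$ in $\End_{\Z_2}(T)$ and put $\ov{\Lambda} = \Lambda/2\Lambda$.

\begin{lem} \label{Subquot}
The only simple $\ov{\Lambda}$-module is $E$.  Every extension of $E$ by $E$ as $\ov{\Lambda}$-modules satisfies {\bf V1}--{\bf V3}.
\end{lem}

\begin{proof}
As a left $\Lambda$-module, $\End_{\Z_2}(T)$ is a sum of copies of $T$.  So any finite $\ov{\Lambda}$-module $V$ is a quotient of $T'/2T'$, where $T'$ is a free $\Lambda$-module contained in some $T^n$.  For large $k$, we have $T' \cap 2^k T^n \subseteq 2T'$, and then $V$ is a subquotient of $T^n/2^kT^n = C^n[2^k]$.  All composition factors of $V$ are therefore isomorphic to $E$.  Since $C$ has good reduction outside $N$, we obtain {\bf V1} and, by {\bf S1}, also {\bf V2}.

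For each subquotient $W$ of $C^n[2^k]$, put
$$
\epsilon(W) = \len_{\Z_2} (\tau-1)W - \tfrac{1}{6} \len_{\Z_2} W.
$$
If $W'$ is a submodule of $W$, then $\epsilon(W) \ge \epsilon(W') + \epsilon(W/W')$.  Since $\epsilon(E) = 0$, it follows that $\epsilon$ is non-negative and does not increase on passing to subquotients.  By {\bf S3}, $\tau - 1$ has rank $d+1$ on $T$, so $\epsilon(C^n[2^k]) \le 0$.  Hence $\epsilon$ vanishes identically.

Now let $V$ be an extension of $E$ by $E$.  Then $\dim \, (\tau-1)V = 2$, so the fixed spaces $V^\tau$ and $E^\tau$ have dimensions 10 and 5.  Thus $V^\tau \to E^\tau$ is onto.  Choose a basis for $E$ consisting of $x$, $\tau x$ and four vectors in $E^\tau$.  Lift $x$ to any $\tilde{x}$ in $V$, lift $\tau x$ to $\tau\tilde{x}$ and lift the other four vectors to $V^\tau$.  Since $\tau^2 - 1 = (\tau-1)^2 = 0$ on $V$, this section commutes with $\tau$.  By {\bf S3}, it commutes with $\cI$, and {\bf V3} holds.
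\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Lemma \ref{Subquot} and Proposition \ref{Split}, the unique simple $\ov{\Lambda}$-module $E$ has no non-split self-extension.  By induction on length, every finite $\ov{\Lambda}$-module is a sum of copies of $E$.  This applies to $\ov{\Lambda}$ itself, so $\ov{\Lambda} \to \End_{\F_2}(A[2])$ is injective.  It is surjective because $A[2]$ is absolutely simple.  Therefore
$$
\Lambda \to \End_{\Z_2}(T_2(A))
$$
is a map of finite free $\Z_2$-modules that is bijective modulo 2, and so it is an isomorphism.  Thus $\Lambda \otimes \Q_2$ is a matrix algebra with simple module $T_2(A) \otimes \Q_2$.  Its module $T_2(B) \otimes \Q_2$ has dimension $6d$ and must be isomorphic to $T_2(A^d) \otimes \Q_2$.  By {\bf S4}, $B$ is isogenous to $A^d$.

The last assertion of the theorem is the case $d = 1$, since an abelian variety of conductor $N$ is semistable by {\bf S3}.
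\end{proof}

\end{document}
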